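# A short proof of the Lebesgue inequality for quasi-greedy bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrigós, Hernández and Oikhberg proved that the Lebesgue constants of the thresholding greedy algorithm satisfy $C_N\approx\max\{\mu(N),k_N\}$ for every quasi-greedy basis of a real or complex Banach space. We give a self-contained proof of about one page. After clipping the error of the competing approximant at the greedy threshold, the upper bound reduces to one chain of inequalities. A separate example shows that the resulting quadratic dependence on the quasi-greedy constant is optimal.

## 1. Statement and background

Let $(e_j)_{j\ge1}$ be a normalized basis of a real or complex Banach space $X$. For $x=\sum_jx_je_j$ and a finite set $A$, write
$$
S_Ax=\sum_{j\in A}x_je_j,\qquad \mathbf 1_A=\sum_{j\in A}e_j .
$$
A finite set $\Gamma$, possibly empty, is *greedy* for $x$ if $|x_i|\ge|x_j|$ whenever $i\in\Gamma$ and $j\notin\Gamma$. The basis is *quasi-greedy* if
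$$
\|S_\Gamma x\|\le K\|x\|\qquad\text{whenever $\Gamma$ is greedy for $x$}
$$
for some constant $K$. We take the least such $K$, so $K\ge1$. This is the usual definition [KT]. It is equivalent to convergence of the greedy algorithm for every $x$ [W, Theorem 1].

Let $G_Nx=S_\Gamma x$, where $\Gamma$ is a greedy set of size $N$. Ties may be broken by any rule. Let $\sigma_N(x)$ be the distance from $x$ to the vectors with at most $N$ nonzero coefficients. The *Lebesgue constant* $C_N$ is the least constant such that
$$
\|x-G_Nx\|\le C_N\,\sigma_N(x)\qquad(x\in X).
$$
The conditionality and democracy parameters are
$$
k_N=\sup_{|A|\le N}\|S_A\|,\qquad
\mu(N)=\sup_{1\le|A|=|B|\le N}\frac{\|\mathbf 1_A\|}{\|\mathbf 1_B\|}.
$$
Both are at least $1$. The following is [GHO, Theorem 1.1], with explicit constants.

**Theorem.** *For every normalized quasi-greedy basis of a real or complex Banach space and every $N\ge1$,*
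$$
\max\{\mu(N),\,k_N-1\}\ \le\ C_N\ \le\ 1+2k_N+16K(K+1)\,\mu(N).
$$
*In particular,*
$$
\tfrac12\max\{\mu(N),k_N\}\ \le\ C_N\ \le\ 35K^2\max\{\mu(N),k_N\}.
$$

### Previous proofs

The original proof [GHO] uses two-sided coefficient estimates from [DKKT], extended to complex scalars in an appendix. Its coefficient of $\mu(N)$ is $O(K^4)$. Dilworth, Kutzarova and Oikhberg [DKO] reduced this to $O(K^3)$.

The simplest earlier proof I know is that of Berná, Blasco and Garrigós [BBG, Corollary 1.7], which gives $O(K^2)$. They first bound $C_N$ using a superdemocracy parameter, and then compare that parameter with $\mu(N)$.

Albiac, Ansorena and Berná [AAB] later proved $C_N\approx\max\{k_N,\lambda_N\}$ for general bases, where $\lambda_N$ is their squeeze symmetry parameter. To recover the theorem from this, one must still estimate $\lambda_N$ in terms of $\mu(N)$.

### What is new

The contribution is a direct route to the upper bound. It needs no auxiliary greedy set of the error, no comparison of rearrangements, no reduction to unimodular coefficients and no intermediate parameters. Real and complex scalars are treated together. Section 3 compares it with [BBG] step by step.

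The elementary tools are known, and all are proved below:

- The splitting (2) goes back to [KT].
- Clipping is the truncation operator of [DKK], used there for the Chebyshev greedy algorithm. Its integral representation is from [BBG].
- Part (a) of the lemma is a standard convexity fact; compare [DKO, Lemma 6.4].
- The test vectors for the lower bounds are essentially those of [GHO, §3] and [BBG, §4.2].

Section 4 shows that the order $K^2$ is optimal. To my knowledge this is also new. It is not used in the proof of the theorem.

## 2. The proof

The only tool is the following identity. For finitely many vectors $v_j$ and numbers $a_j\in[0,1]$,
$$
\sum_j a_jv_j=\int_0^1\Big(\sum_{j:\,a_j>s}v_j\Big)\,ds. \tag{1}
$$

**Lemma.**

(a) *Let $(v_j)_{j\in J}$ be a finite family in $X$ and let $|a_j|\le1$. Then there is $E\subset J$ with*
$$
\Big\|\sum_{j\in J}a_jv_j\Big\|\le4\,\Big\|\sum_{j\in E}v_j\Big\|.
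$$

(b) *For $z\in X$, the clipped vector $w$ with coefficients $w_j=z_j/\max\{1,|z_j|\}$ satisfies $\|w\|\le(K+1)\|z\|$.*

*Proof.* (a) Choose $E$ so that the subsum has the largest norm. If all $a_j\in[0,1]$, then (1) gives the inequality with constant $1$. In general, split the real and imaginary parts of $a_j$ into their positive and negative parts. This gives four sums of that kind.

(b) Since $z_j\to0$, the sum
$$
z-w=\sum_{j:\,|z_j|>1}\big(1-|z_j|^{-1}\big)\,z_je_j
$$
is finite. Apply (1) with $v_j=z_je_j$ and $a_j=1-|z_j|^{-1}$. These weights increase with $|z_j|$, so each set $\{j:a_j>s\}$ is greedy for $z$. Hence $\|z-w\|\le K\|z\|$. ∎

### Upper bound

Let $\Gamma$ be greedy for $x$ and let $y$ be supported in $A$, where $|\Gamma|=|A|=N$. If $\min_{j\in\Gamma}|x_j|=0$, then $x=S_\Gamma x$ and there is nothing to prove. Otherwise scale $x$ and $y$ so that this minimum is $1$.

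Put $z=x-y$. Since $x$ and $z$ agree outside $A$,
$$
x-S_\Gamma x=\big(z-S_Az-S_{\Gamma\setminus A}z\big)+S_{A\setminus\Gamma}x. \tag{2}
$$
The bracket has norm at most $(1+2k_N)\|z\|$.

Let $w$ be the clipped vector of $z$. On $\Gamma\setminus A$ we have $|z_j|=|x_j|\ge1$, so $|w_j|=1$ there, while $|w_j|\le1$ everywhere. Thus **every subset of $\Gamma\setminus A$ is greedy for $w$.**

Choose three sets in turn:

- $E\subset A\setminus\Gamma$, by applying (a) to $\sum_{j\in A\setminus\Gamma}x_je_j$, whose coefficients satisfy $|x_j|\le1$;
- any $F\subset\Gamma\setminus A$ with $|F|=|E|$, which exists because $|\Gamma\setminus A|=|A\setminus\Gamma|$;
- $H\subset F$, by applying (a) to $\mathbf 1_F=\sum_{j\in F}\overline{w_j}\,(w_je_j)$.

Then
$$
\|S_{A\setminus\Gamma}x\|
\le4\|\mathbf 1_E\|
\le4\mu(N)\|\mathbf 1_F\|
\le16\mu(N)\|S_Hw\|
\le16K\mu(N)\|w\|. \tag{3}
$$
By (2), (3) and (b),
$$
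\|x-S_\Gamma x\|\le\big(1+2k_N+16K(K+1)\mu(N)\big)\,\|x-y\|.
$$
Taking the infimum over $y$ proves the upper bound.

### Lower bounds

Let $|A|=|B|\le N$. Choose $U\supset A\cup B$ with $|U|=|A|+N$, and put $x=\mathbf 1_U+\varepsilon\mathbf 1_{U\setminus A}$ with $\varepsilon>0$. Then $x-G_Nx=\mathbf 1_A$. Comparing with the $N$-term vector $\mathbf 1_{U\setminus B}$ gives
$$
\|\mathbf 1_A\|\le C_N\|\mathbf 1_B+\varepsilon\mathbf 1_{U\setminus A}\|.
$$
Letting $\varepsilon\to0$, we obtain $\mu(N)\le C_N$.

Now let $z$ be finitely supported and let $|A|\le N$. Enlarge $A$ to a set $D$ of size $N$ by adding indices outside the support of $z$. For large $r$, the vector $x=z+r\mathbf 1_D$ satisfies
$$
x-G_Nx=z-S_Az,\qquad \sigma_N(x)\le\|z\|.
$$
Hence $\|S_Az\|\le(C_N+1)\|z\|$. By density, $k_N\le C_N+1$. This completes the proof of the theorem. ∎

Normalization was used only to ensure that coefficients tend to zero. The proof therefore covers seminormalized bases, with the same constants.

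## 3. Comparison with the earlier proofs

The difficulty in (2) is the last term. The set $\Gamma\setminus A$ carries large coefficients of $z=x-y$, but it need not be greedy for $z$, because $z$ may have larger coefficients on $A$.

Both [GHO] and [BBG] deal with this by passing to a second set that is greedy for $z$. They flatten the coefficients on that set and then use separate estimates for signed sums. Clipping instead makes $\Gamma\setminus A$ and all its subsets greedy at once. Whichever subset part (a) selects, the definition of $K$ applies to it directly.

The table lists the steps behind the upper bound in [BBG], numbered as in the arXiv version.

| Step in [BBG] | In Section 2 |
|---|---|
| Integral formula for truncation, and the resulting bound for signed sums on a greedy set (Lemma 2.1) | Only the integral formula is kept, as (b) |
| A second greedy set, with the rearrangement comparison from [GHO] (§3.2) | Not needed |
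| The polydisc is the convex hull of the torus, proved by induction (Lemma 2.5) | Not needed |
| Bounded coefficients are controlled by superdemocracy (Lemma 2.7) | Not needed |
| Unconditionality for constant coefficients, quoting [DKO] in the complex case, followed by the comparison of superdemocracy with democracy (Lemmas 3.3 and 3.4) | Replaced by the two uses of (a) in (3) |

The shorter route loses nothing in the constants. Let $K^c$ be the least constant such that $\|x-S_\Gamma x\|\le K^c\|x\|$ for all greedy sets. Put $q=\min\{K,K^c\}$ and $k_m^c=\sup_{|A|\le m}\|\mathrm{Id}-S_A\|$. The bound in [BBG] is
$$
C_N\le k^c_{2N}+32q^2\mu(N),
$$
with $8$ in place of $32$ for real scalars.

In our proof, the bracket in (2) equals $z-S_{A\cup\Gamma}z$. The proof of (b) writes $w$ as an average of vectors $z-S_\Lambda z$ with $\Lambda$ greedy, so $\|w\|\le K^c\|z\|$. The same lines therefore give
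$$
C_N\le k^c_{2N}+16KK^c\mu(N).
$$
For real scalars only two sums occur in (a), so $16$ becomes $4$. Since $|K-K^c|\le1$, we have $KK^c\le q(q+1)\le2q^2$. Our bound is thus never larger than that of [BBG], and it is smaller when $q>1$.

## 4. Complement: the order $K^2$ is optimal

The proof uses quasi-greediness twice, once for $z$ and once for $w$. The following example shows that both factors of $K$ are needed.

**Proposition.** *For all integers $R,L\ge1$, over either scalar field, there are a normalized basis and an integer $N$ with*
$$
K\le27R,\qquad k_N\le4R^2,\qquad \mu(N)\le L,\qquad C_N\ge R^2L.
$$

Consequently, if $C_N\le a\,k_N+b\,\mu(N)$ holds for all $N$ and all bases with $K\le27R$, then $b\ge R^2$, whatever the value of $a$. This follows by letting $L\to\infty$.

*Proof.* Let $\mathbb F$ be the scalar field. Put
$$
n=R^2L,\qquad I=\{j\in\mathbb Z:n<|j|\le2n\},\qquad \zeta=(j/n)_{j\in I}.
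$$
For $x\in\mathbb F^I$, let $p(x)$ be the infimum of the *cost*
$$
\frac{n}{R^2}|\lambda|+\frac nR\|v\|_\infty+\|u\|_1
$$
over all decompositions $x=\lambda\zeta+v+u$ with $\sum_jv_j=0$. Since $\sum_j\zeta_j=0$, $\|\zeta\|_1\le4n$ and $|I|=2n$, the function $p$ is a norm satisfying
$$
\Big|\sum_jx_j\Big|\le p(x)\le\|x\|_1\le4R^2p(x). \tag{4}
$$

We claim that
$$
p(S_\Lambda x)\le27R\,p(x)\qquad\text{whenever $\Lambda$ is greedy for $x$.} \tag{5}
$$
We may assume $x\ne0$ and $\Lambda\ne\emptyset$. Take any decomposition of $x$, and scale so that its cost is $n$. Then $|\lambda|\le R^2$, $\|v\|_\infty\le R$ and $\|u\|_1\le n$. Put
$$
s=\min_{j\in\Lambda}|x_j|,\qquad \Lambda_0=\{j\in I:|\lambda\zeta_j|\ge s\}.
$$
For $j\in\Lambda\triangle\Lambda_0$, the number $s$ lies between $|x_j|$ and $|\lambda\zeta_j|$. Hence
$$
\big||\lambda\zeta_j|-s\big|\le R+|u_j|.
$$
At most $n/R$ indices satisfy $|u_j|>R$. If $\lambda\ne0$, at most $2(4Rn/|\lambda|+1)$ indices satisfy $\big||\lambda\zeta_j|-s\big|\le2R$. Therefore
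$$
|\lambda|\,|\Lambda\triangle\Lambda_0|\le Rn+8Rn+2R^2\le11Rn,
$$
which also holds when $\lambda=0$.

The set $\Lambda_0$ is symmetric about $0$, so the coordinates of $\lambda S_{\Lambda_0}\zeta$ sum to zero. They have modulus at most $2R^2$, so $p(\lambda S_{\Lambda_0}\zeta)\le2Rn$. It follows that
$$
\begin{aligned}
p(S_\Lambda x)
&\le p(\lambda S_{\Lambda_0}\zeta)+\|\lambda(S_\Lambda-S_{\Lambda_0})\zeta\|_1+\|v\|_1+\|u\|_1\\
&\le2Rn+22Rn+2Rn+n\le27Rn.
\end{aligned}
$$
Undoing the scaling and taking the infimum over decompositions proves (5).

Now equip $X=\mathbb F^I\oplus\ell_1$ with the norm
$$
\|(x,x')\|=\max\{\|x\|_\infty,\ p(x)/L\}+\|x'\|_1 .
$$
The unit vectors form a normalized basis. A greedy set of $(x,x')$ meets $I$ in a greedy set of $x$, so (5) gives $K\le27R$. By (4), every coordinate projection has norm at most $4R^2$, and $|A|/L\le\|\mathbf 1_A\|\le|A|$ for every finite $A$. Thus $k_N\le4R^2$ and $\mu(N)\le L$ for all $N$.

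Finally, take $N=2n$ and $f=(\zeta,\mathbf 1_D)$, where $D$ consists of $N$ coordinates of $\ell_1$. All $|\zeta_j|$ exceed $1$, so $\|f-G_Nf\|=2n$. On the other hand,
$$
\sigma_N(f)\le\|(\zeta,0)\|\le\max\Big\{2,\frac{n}{R^2L}\Big\}=2.
$$
Hence $C_N\ge n=R^2L$. ∎
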